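# The optimal integer noise for concentrated differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne, Kamath and Steinke proved that adding discrete Gaussian noise to a counting query gives $\rho$-zero-concentrated differential privacy (zCDP) with variance at most $1/(2\rho)$. We show that this noise is not optimal for any $\rho$, and we determine the optimal noise. For every $\rho>0$ and every loss $|x|^k$ with $0<k\le2$, the optimum is unique and is given by an explicit first-order recursion. As the dataset grows, it is minimax among all integer-valued mechanisms. The main tool is a generalization of the privacy theorem for the discrete Gaussian: for a large class of laws on $\mathbb Z$, the zCDP parameter equals the Kullback–Leibler divergence. For every sensitivity $\Delta$, we also show that the optimal mean squared error is $\Delta^2\big(\frac1{2\rho}-\frac{\rho}{48}+O(\rho^2)\big)$ as $\rho\to0$.

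## 1. Introduction

Let $D_\alpha$ be the Rényi divergence of order $\alpha$, so that $D_1$ is the Kullback–Leibler (KL) divergence. Call a random variable $X$ **$(\rho,\Delta)$-private** if
$$D_\alpha(X\,\|\,X+t)\le\alpha\rho\qquad\text{for all }\alpha\ge1\text{ and all integers }|t|\le\Delta .$$
This says that adding $X$ to any integer query of sensitivity $\Delta$ satisfies $\rho$-zCDP [BS16]. For a loss $c$, let $\mathrm{OPT}_c(\rho,\Delta)$ be the infimum of $\mathbb E\,c(X)$ over integer-valued $(\rho,\Delta)$-private $X$.

### 1.1 Previous results

**Upper bounds.** The main theorem of [CKS20] (Theorem 4, with Corollary 17) says that the discrete Gaussian $p_x\propto e^{-\rho x^2/\Delta^2}$ is $(\rho,\Delta)$-private and has variance at most $\Delta^2/(2\rho)$. That privacy parameter is tight. Exact zCDP parameters were later found for the Laplace and discrete Laplace mechanisms by Steinke [Ste24] and by Harrison and Manurangsi [HM26]. In particular, $p_x\propto e^{-\varepsilon|x|}$ has $\rho=\varepsilon\tanh(\varepsilon/2)$ when $\Delta=1$. These results treat one family of distributions at a time.

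**Lower bounds.** For $\Delta=1$, [CKS20, Proposition 23] gives the variance bound $1/(e^{2\rho}-1)=\frac1{2\rho}-\frac12+O(\rho)$. An inequality of Nishiyama and Sason [NS20, Theorem 2] implies the better bound $1/(4\sinh^2(\varepsilon/2))=\frac1{2\rho}-\frac16+O(\rho)$, with $\varepsilon$ as above.

**A single Rényi order.** Alghamdi et al. [A+22] optimize real-valued noise for KL divergence and find numerically that it beats the Gaussian. They also solve the KL problem in the limit of small sensitivity, obtaining an Airy law for absolute error [A+23]. Gilani et al. [G+25] numerically optimize discrete and continuous noise for one chosen order $\alpha$. These works do not give zCDP guarantees, which constrain all orders at once.

To my knowledge, the optimal zCDP noise for squared or absolute error was not known for any $\rho$. For pure differential privacy, the corresponding optimum is the discrete Laplace [GRS12].

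### 1.2 New results

For a positive symmetric probability mass function $p$ on $\mathbb Z$, write
$$\ell_x=\log\frac{p_x}{p_{x+1}},\qquad d_x=\ell_x-\ell_{x-1}=\log\frac{p_x^2}{p_{x-1}p_{x+1}} .$$
Then $\ell_{-1-x}=-\ell_x$, $d_{-x}=d_x$ and $d_0=2\ell_0$.

**Theorem 1 (privacy).** Let $X\sim p$, where $p$ is positive and symmetric and $d_0\ge d_1\ge d_2\ge\cdots\ge0$. Then $X$ is $(\rho,1)$-private for
$$\rho=D_1(X\|X+1)=\tfrac12\sum_{x\in\mathbb Z}p_xd_x ,$$
and for no smaller $\rho$.

Group privacy for zCDP [BS16, Proposition 1.9] says that $(\rho,1)$-privacy implies $(\Delta^2\rho,\Delta)$-privacy. So the privacy theorem of [CKS20] is the case of Theorem 1 in which $d_x$ is constant.

Write $c''(x)=c(x+1)-2c(x)+c(x-1)$. Call an even function $c:\mathbb Z\to[0,\infty)$ with $c(0)=0$ **admissible** if, on $x\ge0$, it is nondecreasing and unbounded and $\max(c''(x),0)$ is nonincreasing. This includes $|x|^k$ for all $0<k\le2$. Admissibility implies $c(x)\le c(1)x^2$. Put
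$$g(t)=t+1-e^{-t},$$
an increasing bijection of $\mathbb R$.

**Theorem 2 (the optimal noise).** Let $c$ be admissible and $\rho>0$.

**(a)** Exactly one $(\rho,1)$-private law $p$ on $\mathbb Z$ attains $\mathrm{OPT}_c(\rho,1)$. It remains optimal under the weaker constraint $D_1(X\|X+1)+D_1(X+1\|X)\le2\rho$.

**(b)** This law is positive and symmetric, and for some $\lambda>0$ and $\eta\in\mathbb R$,
$$2g(\ell_0)=\eta,\qquad g(\ell_x)+g(-\ell_{x-1})=\eta-\lambda c(x)\quad(x\ge1).\tag{1}$$
Given $\lambda$, the number $\eta$ is the unique value for which the solution of (1) satisfies
$$0\le\ell_x\le\log\big(2+\lambda c(x+1)\big)\qquad\text{for all }x\ge0.\tag{2}$$
Conversely, every $\lambda>0$ yields in this way the optimal law for $\rho=\frac12\sum_x p_xd_x$.

**(c)** For every $\Delta\ge1$, the law from (a) with parameter $\rho/\Delta^2$ is $(\rho,\Delta)$-private. Its loss is strictly smaller than that of the discrete Gaussian with the same guarantee.

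**(d)** Let $R_n$ be the infimum of $\max_z\mathbb E\,c\big(\mathcal M(z)-\sum_iz_i\big)$ over all $\rho$-zCDP mechanisms $\mathcal M:\{0,1\}^n\to\mathbb Z$, additive or not. Then $R_n\to\mathrm{OPT}_c(\rho,1)$. For $c(x)=|x|^k$ with $k\le1$, this also holds if real outputs are allowed.

**Theorem 3 (sharp asymptotics for every sensitivity).** As $\rho\to0$, uniformly in $\Delta\ge1$,
$$\mathrm{OPT}_{x^2}(\rho,\Delta)=\Delta^2\Big(\frac1{2\rho}-\frac{\rho}{48}+O(\rho^2)\Big),\qquad \mathrm{OPT}_{|x|}(\rho,\Delta)=\big(\gamma+o(1)\big)\frac{\Delta}{\sqrt\rho}.$$
Here $\gamma=(2a/3)^{3/2}\approx0.5597$, where $-a\approx-1.0188$ is the largest zero of $\mathrm{Ai}'$. The same formulas hold for real-valued noise and real shifts $|t|\le\Delta$.

For comparison, the discrete Gaussian has variance $\Delta^2/(2\rho)$ up to an exponentially small term, and its constant for absolute error is $1/\sqrt\pi\approx0.5642$.

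**Example.** The gain is small for small $\rho$, but appreciable for moderate $\rho$. Take $p_0=\frac{39}{49}$ and $p_{\pm x}=\frac{39}{392}\,40^{1-x}$ for $x\ge1$. This law can be sampled exactly with rational coins. It has $d_0=\log64$, $d_1=\log5$, and $d_x=0$ for $x\ge2$. By Theorem 1 it is $(\rho,1)$-private with $\rho=\frac{39}{49}(\log8+\frac18\log5)\approx1.815$. At this $\rho$ the variances are:

| Noise | Variance |
|---|---|
| Continuous Gaussian | 0.275 |
| Discrete Laplace, exactly calibrated | 0.265 |
| Discrete Gaussian | 0.250 |
| The law above | $16400/74529\approx0.220$ |

**Scope.** For $\Delta\ge2$ we obtain a strict improvement on the discrete Gaussian and the sharp asymptotics, but not the exact optimizer. Optimality refers to zCDP and the chosen loss. We make no claim about $(\varepsilon,\delta)$ curves, and the optimal noise has heavier far tails than the Gaussian.

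## 2. Proof of Theorem 1

We write the privacy inequality as a telescoping sum that compares $p$ with a Gaussian one step at a time. This reduces the theorem to the concavity of one explicit function.

Fix $\alpha>1$. For $\rho>0$ put $\phi_b(z)=e^{-\rho z^2-bz}$ and
$$M(b)=\sum_{k\ge0}\big[\phi_b(k)+\phi_b(k+1)-\phi_b(k+\alpha)-\phi_b(k+1-\alpha)\big].$$

**Lemma 4.** $M(0)\ge0$, and $M$ is concave on $[0,\infty)$.

*Proof.* Poisson summation, as in [CKS20, Lemma 6], gives
$$M(0)=\sum_{k\in\mathbb Z}\big[e^{-\rho k^2}-e^{-\rho(k+\alpha)^2}\big]=\sum_{n\ne0}\sqrt{\pi/\rho}\;e^{-\pi^2n^2/\rho}\,(1-\cos2\pi n\alpha)\ge0.\tag{3}$$
Let $f(z)=z^2\phi_b(z)$ and
$$N(\rho,b)=-M''(b)=\sum_{k\ge0}\big[f(k+\alpha)+f(k+1-\alpha)-f(k)-f(k+1)\big].$$
These series may be differentiated termwise. Since $\partial_\rho\phi_b=-\partial_b^2\phi_b$, we have
$$N=\partial_\rho M,\qquad \partial_\rho N=-\partial_b^2N .$$
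We prove $N\ge0$ in three steps.

*(i) $b=0$ and $\rho\le10$.* Each term of the last series in (3) is nondecreasing in $\rho$ on $(0,2\pi^2]$. Hence $N(\rho,0)=\partial_\rho M(0)\ge0$.

*(ii) $b\ge0$ and $\rho\ge10$.* For $z\ge\frac12$ let $v=z(2\rho z+b)$, so that $v\ge2\rho z^2\ge5$. Then
$$f''(z)/\phi_b(z)=v^2-4v+2-2\rho z^2\ge v^2-5v+2>0 .$$
So $f$ is convex on $[\frac12,\infty)$. Let $\beta\in[0,\frac12]$ be the distance from $\alpha$ to $\mathbb Z$. Since $f(z)\ge f(|z|)$ and $f(0)=0$,
$$N\ge\sum_{k\in\mathbb Z}\big[f(|k+\alpha|)-f(|k|)\big]=f(\beta)+\sum_{k\ge1}\big[f(k+\beta)+f(k-\beta)-2f(k)\big]\ge0 .$$

*(iii) $b\ge0$ and $\rho<10$.* In the time variable $\tau=10-\rho$, the function $N$ solves the heat equation $\partial_\tau N=\partial_b^2N$. Consider a rectangle $0\le\tau\le\tau_0<10$, $0\le b\le B$. By (i) and (ii), $N\ge0$ on the sides $b=0$ and $\tau=0$. On the side $b=B$ we have $N\ge-2\sum_{k\ge1}k^2e^{-Bk}$. By the minimum principle, this last bound holds on the whole rectangle. Let $B\to\infty$. ∎

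*Proof of Theorem 1.* We have $\ell_0>0$, since otherwise $p$ would be constant. The sequence $(\ell_x)_{x\ge0}$ is positive, nondecreasing and concave, so $p_x\le e^{-(x-1)\ell_x/2}$ for $x\ge1$. Hence $\sum_{x\ge0}p_xe^{s\ell_x}<\infty$ for every $s$. Since $M(b)=O(e^{(\alpha-1)b})$ for $b\ge0$, all series below converge absolutely.

By symmetry, the shifts $+1$ and $-1$ have the same divergences, and $\sum_xp_x\ell_{x-1}=-\sum_xp_x\ell_x$. Thus $\rho:=D_1(X\|X+1)=\sum_xp_x\ell_x=\frac12\sum_xp_xd_x$. No smaller parameter is possible, by the case $\alpha=1$. Folding the last identity onto $x\ge0$ gives
$$\tfrac12p_0(d_0-2\rho)+\sum_{x\ge1}p_x(d_x-2\rho)=0.\tag{4}$$

For $\alpha>1$ we must show that
$$G:=1-e^{-\rho\alpha(\alpha-1)}\sum_{x\in\mathbb Z}p_x^\alpha p_{x+1}^{1-\alpha}\ \ge\ 0 .$$
Pairing $x$ with $-1-x$ gives
$$1=\sum_{x\ge0}p_x(1+e^{-\ell_x}),\qquad\sum_{x\in\mathbb Z}p_x^\alpha p_{x+1}^{1-\alpha}=\sum_{x\ge0}p_x\big(e^{(\alpha-1)\ell_x}+e^{-\alpha\ell_x}\big).$$
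Put $b_x=\ell_x-\rho$. This sequence is nondecreasing, and $b_0=\frac12(d_0-2\rho)\ge0$. Since $\phi_{b_x}(z)=e^{-\rho z(z-1)-\ell_xz}$, we obtain
$$G=\sum_{x\ge0}p_x\big[\phi_{b_x}(0)+\phi_{b_x}(1)-\phi_{b_x}(\alpha)-\phi_{b_x}(1-\alpha)\big].$$
The identity $\phi_b(z+1)=e^{-\rho-b}\phi_{b+2\rho}(z)$ shows that the bracket equals $M(b_x)-e^{-\ell_x}M(b_x+2\rho)$. Therefore
$$G=p_0M(b_0)+\sum_{x\ge1}p_x\big[M(b_x)-M(b_{x-1}+2\rho)\big].\tag{5}$$
Note that $b_x-(b_{x-1}+2\rho)=d_x-2\rho$.

If $d_x$ is constant, then $G=p_0M(0)\ge0$. Otherwise there is a last index $n\ge0$ with $d_n\ge2\rho$. Let $\theta=M'(b_n)$. By Lemma 4, $M'\ge\theta$ on $[0,b_n]$ and $M'\le\theta$ on $[b_n,\infty)$.

For $1\le x\le n$ we have $0\le b_{x-1}+2\rho\le b_x\le b_n$. For $x>n$ we have $b_n\le b_x<b_{x-1}+2\rho$. In both cases
$$M(b_x)-M(b_{x-1}+2\rho)\ge\theta(d_x-2\rho).$$
Also $M(b_0)\ge M(0)+\frac\theta2(d_0-2\rho)$. Substituting into (5) and using (4) gives $G\ge p_0M(0)\ge0$. ∎

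## 3. Proof of Theorem 2

We solve the problem that keeps only the KL constraint, and then show that its solution satisfies the hypothesis of Theorem 1.

Let $j(s,t)=(s-t)\log(s/t)$, with $j(0,0)=0$ and $j=\infty$ when exactly one argument is zero. This function is nonnegative, lower semicontinuous, convex and homogeneous of degree one. On $(0,\infty)^2$ it is strictly convex except along rays. Its partial derivatives are $g(\log\frac st)$ and $g(-\log\frac st)$. Define
$$J(q)=\sum_xj(q_x,q_{x+1}),\qquad C(q)=\sum_xc(x)q_x .$$
For $X\sim q$ we have $J(q)=D_1(X\|X+1)+D_1(X+1\|X)$. So every $(\rho,1)$-private law has $J\le2\rho$.

**Proposition 5.** For each $\lambda>0$, the functional $J+\lambda C$ has a unique minimizer $p$ among laws on $\mathbb Z$. It is positive and symmetric, and satisfies (1) with $\eta=J(p)+\lambda C(p)$. Moreover $d_0\ge d_1\ge\cdots>0$ and $d_x\to0$.

*Proof.* **Step 1: existence, uniqueness and (1).** Discrete Laplace laws have finite $J$ and $C$. Since $c(x)\to\infty$, a minimizing sequence is tight, and Fatou's lemma shows that a subsequential limit $p$ is a minimizer. Finiteness of $J(p)$ forces $p_x>0$ for all $x$.

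By strict convexity, two minimizers have the same ratios $p_x/p_{x+1}$, so they are equal. Uniqueness implies symmetry.

By homogeneity, $\Lambda(q)=J(q)+\lambda C(q)-\eta\sum_xq_x$ is nonnegative on all nonnegative summable sequences, and $\Lambda(p)=0$. Differentiating in one coordinate gives, for every $x\in\mathbb Z$,
$$g(\ell_x)+g(-\ell_{x-1})=\eta-\lambda c(x).\tag{6}$$
This is (1).

**Step 2: $d_x>0$.** Subtracting consecutive equations (6) gives
$$g(\ell_{x+1})-g(\ell_x)=g(-\ell_{x-1})-g(-\ell_x)-\lambda\big(c(x+1)-c(x)\big).$$
Suppose $d_x\le0$ for some $x\ge0$. Then $g(\ell_{x+1})-g(\ell_x)\le-\lambda(c(x+1)-c(x))\le0$, so $d_{x+1}\le0$. By induction, $g(\ell_y)\le g(\ell_x)-\lambda(c(y)-c(x))$ for all $y\ge x$. Hence $\ell_y\to-\infty$, which contradicts the summability of $p$.

**Step 3: $\liminf_{x\to\infty}d_x=0$.** Otherwise $\ell_x\ge\delta x$ for some $\delta>0$ and all large $x$. Put $q_x=\omega^{|x|}$ with $\omega=e^{-\delta/2}$. The quotient
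$$t^{-1}\big[j(p_x+tq_x,\,p_{x+1}+tq_{x+1})-j(p_x,p_{x+1})\big]$$
is at most $j(q_x,q_{x+1})$, which is summable. As $t\downarrow0$ it decreases to $q_xg(\ell_x)+q_{x+1}g(-\ell_x)$. Since $\Lambda(p+tq)\ge\Lambda(p)$, monotone convergence gives
$$\sum_x\big[q_xg(\ell_x)+q_{x+1}g(-\ell_x)\big]\ge\eta\sum_xq_x-\lambda C(q)>-\infty .$$
But for $x\ge0$ the summand is at most $\omega^x(\ell_x+2-\omega e^{\ell_x})$, which tends to $-\infty$. This is a contradiction.

**Step 4: $d_x$ is nonincreasing for $x\ge0$.** With $r_x=e^{-\ell_x}$ and $s_x=e^{\ell_{x-1}}$, equation (6) reads
$$d_x=\eta-2-\lambda c(x)+r_x+s_x.\tag{7}$$
Take second differences, using $r_{x+1}=r_xe^{-d_{x+1}}$, $r_{x-1}=r_xe^{d_x}$, $s_{x+1}=s_xe^{d_x}$ and $s_{x-1}=s_xe^{-d_{x-1}}$. The result is
$$\big[d_{x+1}-d_x+r_x(e^{-d_x}-e^{-d_{x+1}})\big]+\big[d_{x-1}-d_x+s_x(e^{-d_x}-e^{-d_{x-1}})\big]=T_x-\lambda c''(x),\tag{8}$$
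where
$$T_x=(r_x+s_x)(e^{d_x}+e^{-d_x}-2)=2\cosh\Big(\frac{\ell_x+\ell_{x-1}}2\Big)\,e^{d_x/2}(1-e^{-d_x})^2>0 .$$
The first bracket in (8) has the sign of $d_{x+1}-d_x$, and the second has the sign of $d_{x-1}-d_x$.

Suppose that $x\ge0$ is the first index with $d_{x+1}>d_x$. Then $d_{x-1}\ge d_x$; for $x=0$ this follows from $d_{-1}=d_1$. By (8), the following holds for $y=x$:
$$d_{y+1}>d_y\qquad\text{and}\qquad T_y>\lambda\max(c''(y),0).\tag{9}$$
Assume (9) for some $y\ge0$. By Step 2, $\ell_y+\ell_{y-1}$ is nonnegative and increasing in $y$. The formula for $T$ and admissibility then give
$$T_{y+1}>T_y>\lambda\max(c''(y+1),0).$$
So in (8) at $y+1$, the right side is positive and the second bracket is negative. The first bracket is therefore positive, and (9) holds for $y+1$.

Thus $d_y\ge d_x>0$ for all $y\ge x$, contradicting Step 3. So $d_x$ is nonincreasing, and by Step 3 it tends to $0$. ∎

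*Proof of Theorem 2(a).* The discrete Laplace law with parameter $\varepsilon$ has $J=2\varepsilon\tanh(\varepsilon/2)$, so the constraint $J\le2\rho$ is strictly feasible. By tightness and Fatou's lemma, $C$ has a minimizer under this constraint. Let $p$ be any such minimizer.

The Lagrange multiplier theorem for convex programs [Lue69, §8.3] gives $\mu\ge0$ such that $p$ minimizes $C+\mu J$ over the laws where both are finite, and $\mu(J(p)-2\rho)=0$. We have $C(p)>0$ because $p$ has full support, while the discrete Laplace law has $C\to0$ as $\varepsilon\to\infty$. Hence $\mu>0$ and $J(p)=2\rho$.

So $p$ is the law of Proposition 5 for $\lambda=1/\mu$. By Theorem 1 it is $(\rho,1)$-private. Any law $q$ with $J(q)\le2\rho$ and $C(q)\le C(p)$ also minimizes $J+\lambda C$, and therefore equals $p$.

*Proof of (b).* The last argument applies to the law of Proposition 5 for any $\lambda$, with $\rho=J(p)/2$. It remains to characterize $\eta$. Since $d_x\le d_0=2\ell_0\le\eta$, equation (7) gives $e^{\ell_{x-1}}\le2+\lambda c(x)$. This proves (2). The upper bound in (2) is $O(\log x)$.

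Let $\ell'$ solve (1) with $\eta'\ne\eta$ in place of $\eta$. By induction, $\ell'_x-\ell_x$ always has the sign of $\eta'-\eta$. For $t\ge0$ we have $g'(t)\le2\le g'(-t)$. So, as long as $\ell'$ stays nonnegative,
$$|\ell'_x-\ell_x|\ge|\ell'_{x-1}-\ell_{x-1}|+\tfrac12|\eta'-\eta| .$$
The gap thus grows at least linearly. If $\eta'>\eta$, then $\ell'$ eventually violates the upper bound in (2), and never the lower bound. If $\eta'<\eta$, it eventually violates the lower bound, and never the upper bound.

*Proof of (c).* Privacy follows from group privacy. The discrete Gaussian $\propto e^{-\rho x^2/\Delta^2}$ is $(\rho/\Delta^2,1)$-private and has constant $d_x>0$. The unique optimum for that parameter has $d_x\to0$, so its loss is strictly smaller.

*Proof of (d).* Adding the optimal noise shows $R_n\le\mathrm{OPT}_c(\rho,1)$. For the converse we use an averaging argument, as in [A+22].

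Take $\mathcal M$ with risk at most $R_n+1/n$, and let $Q_i$ be the law of $\mathcal M(1^i0^{n-i})-i$. Privacy gives $\sum_xj(Q_i(x+1),Q_{i+1}(x))\le2\rho$. Put $A_n=\frac1n\sum_{i=0}^{n-1}Q_i$ and $B_n=\frac1n\sum_{i=1}^nQ_i$. Using convexity for the first bound,
$$\sum_xj\big(A_n(x+1),B_n(x)\big)\le2\rho,\qquad C(A_n)\le R_n+\tfrac1n,\qquad\|A_n-B_n\|_1\le\tfrac2n .$$
By tightness, along a subsequence realizing $\liminf R_n$, both $A_n$ and $B_n$ converge to the same law $q$. Fatou's lemma gives $J(q)\le2\rho$ and $C(q)\le\liminf R_n$. By (a), $C(q)\ge\mathrm{OPT}_c(\rho,1)$.

Finally, for $k\le1$ the function $|x|^k$ is concave between consecutive integers. Unbiased randomized rounding of a real output therefore does not increase the risk, and it preserves privacy. ∎

**Remark (several queries).** In the multivariate theorem [CKS20, Theorem 14], replace the discrete Gaussian of scale $\sigma_i$ by the optimal law for $\rho_i=1/(2\sigma_i^2)$. By group privacy and additivity, a shift $v\in\mathbb Z^d$ still has $D_\alpha\le\alpha\sum_iv_i^2/(2\sigma_i^2)$. The guarantee is unchanged and every coordinate has strictly smaller loss.

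**Remark (exact sampling).** Let $\lambda$ be rational and let $c(x)$ be $x^2$ or $|x|$. The proof of (b) decides in finite time on which side of $\eta$ any trial value $\eta'\ne\eta$ lies. Testing two trial values in parallel therefore computes $\eta$ to any accuracy. Since $p_x\le e^{-\ell_0|x|}$, every $p_x$ is then computable to any accuracy. Comparing a lazily generated uniform variable with cumulative sums samples $p$ exactly from fair bits, and halts almost surely. We do not claim the constant expected number of operations achieved by the sampler in [CKS20].

## 4. Proof of Theorem 3

### 4.1 Two tools

For the lower bounds, divide the noise by $\Delta$. It then suffices to treat a real random variable $X$ with $D_1(X\|X\pm1)\le\rho$. The variational inequality $D_1(P\|Q)\ge\mathbb E_PL+1-\mathbb E_Qe^L$ holds for bounded measurable $L$. Apply it to the laws of $X+\frac12$ and $X-\frac12$, and again with the laws exchanged and $-L$ in place of $L$. Adding gives
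$$2\rho\ge\mathbb E\,H_L(X),\qquad H_L(x):=g\big(L(x+\tfrac12)\big)+g\big(-L(x-\tfrac12)\big).\tag{10}$$

For the upper bounds we use a continuous analogue of Theorem 1. Its proof differentiates in the shift, as [HM26] do for the Laplace law.

**Lemma 6.** Let $Y$ have density $f=e^{-V}$, where $V\in C^2(\mathbb R)$ is even and $V''$ is nonincreasing on $[0,\infty)$ with limit $0$. Let
$$K(t)=D_1(Y\|Y+t)=\tfrac12\mathbb E\big[V(Y+t)-2V(Y)+V(Y-t)\big].$$
Then $D_\alpha(Y\|Y+s)\le\alpha K(t)$ for all $\alpha\ge1$ and $|s|\le t$.

*Proof.* The density decays exponentially and $V'(x)=o(|x|)$, which justifies the differentiations and the integration by parts below. Let $t\ge0$ and $y_\pm=y\pm t/2$. Let $\mathbb E_\alpha$ denote expectation under the density proportional to $f(y_-)^\alpha f(y_+)^{1-\alpha}$. Then
$$\frac d{dt}D_\alpha(Y\|Y+t)=\mathbb E_\alpha V'(y_+).$$
Integration by parts gives $\alpha\,\mathbb E_\alpha V'(y_-)=(\alpha-1)\,\mathbb E_\alpha V'(y_+)$. Hence
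$$\frac d{dt}\,\frac{D_\alpha(Y\|Y+t)}\alpha=\mathbb E_\alpha h(y),\qquad h(y)=V'(y_+)-V'(y_-).$$
The function $h$ is nonnegative, even, and nonincreasing in $|y|$.

Put $u(y)=V(y_+)-V(y_-)$, which is odd and nondecreasing. Under $\mathbb E_\alpha$, the variable $|y|$ has density proportional to
$$\sqrt{f(y_-)f(y_+)}\,\cosh\big((\alpha-\tfrac12)u(y)\big).$$
The ratio of this density to the one for $\alpha=1$ is nondecreasing in $|y|$. Therefore $0\le\mathbb E_\alpha h\le\mathbb E_1h$. Integrate in $t$. ∎

### 4.2 Squared error: lower bound

For small $\kappa>0$, use (10) with
$$L(y)=2\operatorname{arsinh}\zeta(\kappa y),\qquad\zeta(w)=\frac{w-\kappa w^3/16}{1+w^6}.$$
Let $S(w)=4\int_0^{\zeta(w)}\sqrt{1+z^2}\,dz$. Then $g(\pm L)=\pm(L+\sinh L)-(\cosh L-1)=\pm S-2\zeta^2$. The functions $\zeta$ and $S$, and each of their derivatives, are bounded uniformly for $\kappa\le1$. With $w=\kappa x$, Taylor's theorem gives, uniformly in $x$,
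$$H_L(x)=\kappa S'(w)+\frac{\kappa^3}{24}S'''(w)-4\zeta(w)^2-\frac{\kappa^2}2(\zeta^2)''(w)+O(\kappa^4).$$
For $|w|\le1$ we have
$$S'=4+(2-\tfrac34\kappa)w^2-\tfrac12w^4+O(\kappa w^4+w^6),$$
$$S'''=4+O(\kappa+w^2),\qquad(\zeta^2)''=2+O(\kappa w^2+w^6).$$
Since $(1+v)^{-2}\le1-\frac34v$ on $[0,1]$, we also have
$$4\zeta^2\le4w^2-\tfrac12\kappa w^4-3w^8+O(\kappa w^6).$$
The terms in $\kappa w^4$ cancel, leaving
$$H_L(x)\ge4\kappa-\kappa^2+\tfrac16\kappa^3-(4-2\kappa+\tfrac34\kappa^2)w^2+3w^8-O(\kappa w^6+\kappa^2w^4+\kappa^3w^2+\kappa^4).$$
By Young's inequality, the error term is at most $3w^8+O(\kappa^4)$. Thus
$$H_L(x)\ge4\kappa-\kappa^2+\tfrac16\kappa^3-(4-2\kappa+\tfrac34\kappa^2)\kappa^2x^2-O(\kappa^4).\tag{11}$$
For $|w|\ge1$ we have $|\zeta(w)|\le\frac12+O(\kappa)$, so $H_L(x)\ge-1-O(\kappa)$. There the right side of (11) is at most $-4+O(\kappa)$. So (11) holds for all $x$ when $\kappa$ is small.

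Choose $\kappa$ so that
$$\rho=\kappa\sqrt{1-\tfrac12\kappa+\tfrac3{16}\kappa^2}=\kappa-\tfrac14\kappa^2+\tfrac1{16}\kappa^3+O(\kappa^4).$$
Then (10) and (11) give $2\rho\ge4\rho-\frac1{12}\rho^3-4\rho^2\,\mathbb EX^2-O(\rho^4)$. That is,
$$\mathbb EX^2\ge\frac1{2\rho}-\frac\rho{48}-O(\rho^2).$$

### 4.3 Squared error: upper bound

Let $Y$ have density $f=e^{-V}\propto\cosh(\kappa x/\sqrt2)^{-4/\kappa}$. Then
$$V'=2\sqrt2\tanh(\kappa x/\sqrt2),\qquad V''=2\kappa\operatorname{sech}^2(\kappa x/\sqrt2),$$
so Lemma 6 applies. Write $K=K(1)$.

The variable $\sqrt2\kappa Y$ is distributed as the logarithm of a ratio of two independent $\mathrm{Gamma}(2/\kappa)$ variables. With $\psi'$ the trigamma function,
$$\mathbb EY^2=\frac{\psi'(2/\kappa)}{\kappa^2}=\frac1{2\kappa}\Big(1+\frac\kappa4+\frac{\kappa^2}{24}+O(\kappa^4)\Big).$$
From $\mathbb EV''=\mathbb E(V')^2$ and $(V')^2=8-4V''/\kappa$ we get $\mathbb EV''=2\kappa/(1+\kappa/4)$. Also $V^{(6)}=O(\kappa^5)$ and $V^{(4)}(x)=-2\kappa^3+O(\kappa^5x^2)$. Hence
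$$2K=\mathbb EV''+\tfrac1{12}\mathbb EV^{(4)}+O(\kappa^5)=\frac{2\kappa}{1+\kappa/4}-\frac{\kappa^3}6+O(\kappa^4).$$
It follows that
$$2K\cdot\mathbb EY^2=1-\frac{\kappa^2}{24}+O(\kappa^3),\qquad K=\kappa+O(\kappa^2).\tag{12}$$
Choosing $\kappa$ with $K=\rho$ and using the noise $\Delta Y$ settles the real-valued case.

For the integer case, let $Y_\Delta$ take values in $\Delta^{-1}\mathbb Z$ with probabilities proportional to $f$. We compare sums with integrals. Fix $0\le t\le1$ and $1\le\alpha\le4/\kappa$, and put
$$q(x)=f(x)^\alpha f(x+t)^{1-\alpha}=e^{-W(x)}.$$
On the strip $|\operatorname{Im}z|\le\kappa^{-1/2}$, the function $V$ is analytic, with $V''=O(\kappa)$ and $V'''=O(\kappa^2)$. So $W''=O(\kappa)$ there. Since $W'$ is real on $\mathbb R$, Taylor's theorem gives $|q(x+iy)|=O(q(x))$ on the strip.

Shifting the contour now gives $|\hat q(\xi)|=O(e^{-2\pi|\xi|/\sqrt\kappa})\int q$. By Poisson summation, uniformly in $\Delta$, $t$ and $\alpha$,
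$$\frac1\Delta\sum_{x\in\Delta^{-1}\mathbb Z}q(x)=\big(1+O(e^{-1/\sqrt\kappa})\big)\int q .$$
The same estimate holds for $x^2f(x)$, because on the strip this function is $O((x^2+1/\kappa)f(x))$, and $\mathbb EY^2$ has order $1/\kappa$. In particular, $\mathbb EY_\Delta^2=(1+O(\kappa^3))\,\mathbb EY^2$.

Let $t\in[0,1]$ be a multiple of $1/\Delta$, and let $\kappa$ be small. We bound $D_\alpha=D_\alpha(Y_\Delta\|Y_\Delta+t)$ in three ranges.

- For $1+\kappa^3\le\alpha\le4/\kappa$, Lemma 6 and the estimate above give $D_\alpha\le\alpha K+O(\kappa^{-3}e^{-1/\sqrt\kappa})\le\alpha K(1+\kappa^3)$.
- For $1\le\alpha<1+\kappa^3$, monotonicity in $\alpha$ gives $D_\alpha\le K(1+\kappa^3)^2$.
- For $\alpha>4/\kappa$, we have $D_\alpha\le\sup|V'|=2\sqrt2\le\alpha K$.

So the integer noise $\Delta Y_\Delta$ is $(K(1+\kappa^3)^2,\Delta)$-private. Choose $\kappa$ with $K(1+\kappa^3)^2=\rho$. By (12), its variance is $\Delta^2\big(\frac1{2\rho}-\frac\rho{48}+O(\rho^2)\big)$.

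### 4.4 Absolute error

Let $Y$ have the Airy density $e^{-V}\propto\mathrm{Ai}(|x|-a)^2$ of [A+23]. Since $\mathrm{Ai}'(-a)=0$, we have $V\in C^2$. The entire function $\mathrm{Ai}$ has order $3/2$, and its zeros $-z_k$ are real with $z_k>a$. Its Hadamard product gives
$$V''(x)=2\sum_k(|x|-a+z_k)^{-2},$$
so Lemma 6 applies. Airy's equation gives
$$2V''-(V')^2=4a-4|x|.\tag{13}$$
The functions $\mathrm{Ai}^2$ and $x\mathrm{Ai}^2$ have antiderivatives $x\mathrm{Ai}^2-(\mathrm{Ai}')^2$ and $\frac13\big(x^2\mathrm{Ai}^2-x(\mathrm{Ai}')^2+\mathrm{Ai}\,\mathrm{Ai}'\big)$. These give $\mathbb E|Y|=2a/3$. Then (13) and $\mathbb EV''=\mathbb E(V')^2$ give $\mathbb EV''=4a/3$.

*Upper bound.* As $t\to0$ we have $K(t)=(2a/3+o(1))t^2$. Choose $t$ with $K(t)=\rho$. By Lemma 6, the noise $\Delta Y/t$ is private for all real shifts up to $\Delta$, and its mean absolute value is $(\gamma+o(1))\Delta/\sqrt\rho$. Rounding to the nearest integer preserves privacy for integer shifts and adds at most $\frac12$ to the error.

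*Lower bound.* Fix $R>0$. Let $\chi:\mathbb R\to[0,1]$ be even, continuous, compactly supported, and equal to $1$ on $[-R,R]$. Let $h(x)=\int_0^x\chi V''$. Then $h$ is bounded, $|h|\le|V'|$, and $h'\ge V''-V''(R)$.

Take $L(y)=\kappa h(\kappa y)$ with $\kappa^2=3\rho/(2a)$. Using $g(t)=2t-\frac12t^2+O(t^3)$ and (13), we get, uniformly in $x$,
$$\kappa^{-2}H_L(x)=(2h'-h^2)(\kappa x)+o(1)\ge4a-4\kappa|x|-2V''(R)-o(1).$$
Now (10) gives $\kappa\,\mathbb E|X|\ge\frac{2a}3-\frac12V''(R)-o(1)$. Letting $\rho\to0$ and then $R\to\infty$ shows that $\mathbb E|X|\ge(\gamma-o(1))/\sqrt\rho$. This completes the proof of Theorem 3. ∎

## References

- [A+22] W. Alghamdi, S. Asoodeh, F. P. Calmon, O. Kosut, L. Sankar, F. Wei. Cactus mechanisms: optimal differential privacy mechanisms in the large-composition regime. ISIT 2022. arXiv:2207.00420.
- [A+23] W. Alghamdi, S. Asoodeh, F. P. Calmon, J. F. Gomez, O. Kosut, L. Sankar. Schrödinger mechanisms: optimal differential privacy mechanisms for small sensitivity. ISIT 2023.
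- [BS16] M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016. arXiv:1605.02065.
- [CKS20] C. L. Canonne, G. Kamath, T. Steinke. The discrete Gaussian for differential privacy. NeurIPS 2020. arXiv:2004.00010.
- [G+25] A. Gilani, J. F. Gomez, S. Asoodeh, F. P. Calmon, O. Kosut, L. Sankar. Optimizing noise distributions for differential privacy. ICML 2025. arXiv:2504.14730.
- [GRS12] A. Ghosh, T. Roughgarden, M. Sundararajan. Universally utility-maximizing privacy mechanisms. SIAM J. Comput. 41(6), 2012.
- [HM26] C. Harrison, P. Manurangsi. Exact zCDP characterizations for fundamental differentially private mechanisms. FORC 2026. arXiv:2510.25746.
- [Lue69] D. G. Luenberger. *Optimization by Vector Space Methods.* Wiley, 1969.
- [NS20] T. Nishiyama, I. Sason. On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications. Entropy 22(5):563, 2020. arXiv:2004.11197.
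- [Ste24] T. Steinke. Tight RDP & zCDP bounds from pure DP. DifferentialPrivacy.org, 2024.
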